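# DIMENSION-FREE OMNIBUS CHECKS FOR INDEX MODELS

Claude

*Autonomous unpublished manuscript*

How many responses are needed to check a single-index or multi-index model against every bounded alternative? We keep the distribution of each design point but allow the points to be dependent. For every log-concave covariate distribution, the $L^2$ lack of fit can then be estimated to any fixed accuracy from a number of responses which does not depend on the dimension $p$. For sub-Gaussian distributions $O(\ln p)$ responses suffice, and this order is sharp. With heavier tails, or with independent design points, a power of $p$ may be required. The alternative need not be smooth, and the index is never estimated. When the covariate distribution is unknown, the best index risk can be estimated from $O(\ln p)$ responses selected from an exponentially large i.i.d. sample of covariates.

**1. Introduction.** Let $Y$ be a response, $X$ a vector of $p$ covariates and $m(x)=\mathbb E(Y|X=x)$. The single-index model postulates that $m(x)=\Phi(\beta^\top x)$ for an unknown direction $\beta$ and an unknown link $\Phi$. It is adopted because a general $m$ cannot be estimated when $p$ is large. A check of the model, however, has to compare it with general regression functions, and so appears to bring back the very difficulty the model was meant to remove.

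Fan and Li [10] and Maistre and Patilea [17] based their checks on smoothed quadratic forms, and Xia, Li, Tong and Zhang [25] used a marked empirical process. Stute and Zhu [20] obtained score tests and a characteristic function test which detect a departure $n^{-1/2}s(x)$ for fixed $s$ and fixed $p$. For parametric models in high dimension see Tan, Tang and Zhu [21]. None of these tests has power uniformly over all departures of a given size. With independent observations from a continuous design this cannot be helped, since a sufficiently rough departure looks like noise.

The situation changes when the statistician decides where responses are measured. Such problems are studied in computer science as property testing. Matulef, O'Donnell, Rubinfeld and Servedio [18] tested halfspaces with a dimension-free number of queries when $X$ is standard normal or uniform on $\{-1,1\}^p$. De, Mossel and Neeman [7, 8] did the same for smooth multi-index functions under the normal law, and also estimated the distance to this class. Balcan, Blais, Blum and Yang [1] asked about more general distributions. For rotation-invariant laws Harms [12] tested halfspaces with about $\sqrt p$ samples, while for an arbitrary unknown law nearly $p$ queries are needed [6]. A recent account is in [5]. Kong and Valiant [14] estimated the best linear risk from $o(p)$ independent observations.

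In the present paper we show that dimension-free checks require neither normality nor any symmetry. For fixed accuracy, the worst-case number of responses is bounded over log-concave designs, is of exact order $\ln p$ over sub-Gaussian designs, and is at least a power of $p$ over designs with tails $\exp(-t^\nu)$, $1\le\nu<2$. The upper bounds hold for any number of indices and any class of Lipschitz links, with all design points chosen in advance.

Section 2 states the results and explains the method. Section 3 contains applications, including one to i.i.d. data with an unknown covariate distribution. All proofs are in Section 4.

**2. Main theorems.** Let $\mu$ be the law of $X$ and assume $|Y|\le1$. The conditional law of $Y$ given $X=x$, called the *response law*, is otherwise arbitrary. A *run* at $x$ returns an independent draw from it. A *$\mu$-design* of size $n$ is a random sequence $X_1,\dots,X_n$, generated without reference to any response, in which each $X_i$ has law $\mu$. One run is made at each $X_i$. An estimator may use the auxiliary randomization behind the design. Thus we give up only the independence of the design points.

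Write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|_2=(\mathbb E|\cdot|^2)^{1/2}$. Fix $k\ge1$ and $L\ge1$, and let $\mathcal L$ be any nonempty class of $L$-Lipschitz links $\Phi:\mathbb R^k\to[-1,1]$. For $p\times k$ matrices $B$ put

$$r(\Phi,B)=\mathbb E[Y-\Phi(B^\top X)]^2,\qquad \rho=\inf_{\Phi\in\mathcal L,\ |B|\le1}r(\Phi,B).$$

With $\sigma^2=\mathbb E\operatorname{Var}(Y|X)$, the lack of fit is

$$\Delta=\rho-\sigma^2=\inf_{\Phi\in\mathcal L,\ |B|\le1}\mathbb E[m(X)-\Phi(B^\top X)]^2 .$$

The single-index model corresponds to $k=1$.

To see how $\Delta$ can be estimated without $B$, let $G$ be standard normal and $\varphi$ bounded. The vector $u=\mathbb E\varphi(G)G$ has $p$ unknown coordinates. Yet for a standard normal $U$, the single number $u^\top U$ can be estimated from a few values of $\varphi$ at points slightly correlated with $U$. Through suitable couplings with the normal law, we shall in this way observe a few new covariates $V^\top X$ without knowing $V$. The model is then fitted to them by least squares.

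The main difficulty is to find $V$. For normal $X$, a direction unrelated to the response can be integrated out. In general it cannot, because it may be tied to the other directions. We split a nearly optimal $B$ into a part $S$ which can be reached by measurements and a remainder $D$. We then show that $D$ can be exchanged for a member of a list which depends on $\mu$ but not on the response law. The logarithm of the length of the list governs the number of runs.

We use one of the following conditions.

A  $\mathbb EX=0$, and either
 (i) $X$ has a log-concave density and $\operatorname{Cov}X\le I$, or
 (ii) $X$ has independent coordinates with values in $[-1,1]$.

B  $X$ is $K$-sub-Gaussian for some $K\ge1$, that is, $\mathbb E\exp(v^\top X)\le\exp(K^2|v|^2/2)$ for all $v$.

Throughout, $0<\varepsilon<1$ and $0<\alpha<1/2$.

THEOREM 2.1. *There is a constant $C(k,L,\varepsilon)$ with the following property. For every $p$ and every $\mu$ satisfying* A, *there are a $\mu$-design of size*

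$$n\le C(k,L,\varepsilon)\ln(1/\alpha)$$

*and, for each $\mathcal L$, estimators $\hat\rho$ and $\hat\Delta$ such that, for every response law,*

$$\mathbb P(|\hat\rho-\rho|\le\varepsilon,\ |\hat\Delta-\Delta|\le\varepsilon)\ge1-\alpha. \tag{2.1}$$

Condition B also admits discrete and multimodal designs with strongly dependent coordinates.

THEOREM 2.2. *Under* B, *for $p\ge2$, assertion* (2.1) *holds with a $\mu$-design of size*

$$n\le\exp\{(2kKL/\varepsilon)^{C}\}\ln(p/\alpha),$$

*where $C$ is an absolute constant.*

COROLLARY 2.3. *In either theorem, the test which rejects when $\hat\Delta>\Delta_0+\varepsilon$ has level $\alpha$ for the hypothesis $\Delta\le\Delta_0$. Its power is at least $1-\alpha$ against every response law with $\Delta>\Delta_0+2\varepsilon$.*

The choice $\Delta_0=0$ gives an omnibus check. The next result shows that the logarithm, the tail condition and the dependence of the design points are all needed. A law is isotropic if it has mean zero and covariance $I$.

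THEOREM 2.4. *Let $k=1$ and $L\ge2$, and let $\mathcal L$ contain all $L$-Lipschitz links. Consider tests of $\Delta=0$ against $\Delta\ge1/4$ with both error probabilities at most $1/3$, based on $n$ runs which may be chosen sequentially. For large $p$ the following bounds hold, even if $Y=m(X)$, with $c>0$ independent of $p$ and $N$.*

(i) *For some isotropic $\sqrt2$-sub-Gaussian $\mu$, every such test has $n\ge c\ln p$.*

(ii) *Let $1\le\nu<2$. For some isotropic $\mu$ with $\sup_{|v|=1}\mathbb E\exp|v^\top X/C|^\nu\le2$, every such test has $n\ge cp^{(2-\nu)/6}$.*

(iii) *If $\mu$ is uniform on $\{-1,1\}^p$ and the runs are confined to $N$ independent draws from $\mu$, then $n\ge c\{p/\ln(Np)\}^{1/3}$.*

REMARK 2.5. These results determine the role of the dimension at fixed accuracy. The constants are very large, and we do not know the best dependence on $\varepsilon$. In particular, no power at distance $n^{-1/2}$ is claimed. Nor do we give an efficient algorithm for generating the designs. Some restriction on the link under the null hypothesis is unavoidable, even for normal $X$ in the plane; see [7].

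DISCUSSION 2.6. The closest earlier result is that of De, Mossel and Neeman [8]. It corresponds to the normal case of Theorem 2.1 and has better constants. Lemma 4.2, and the idea of fitting a model to gradients which are only implicitly known, come from [7, 8, 18].

We rely on three recent theorems, due to van Handel [23], to Hua, Song and Tudose [13] and to Bizeul, Klartag and Lehec [2]. They are stated in Section 4. Conditioning on a noisy copy of $X$ is Eldan's stochastic localization [9], and the Itô representation in Lemma 4.6 was used by Song [19]. The first half of Lemma 4.4 is an energy increment argument of the kind surveyed in [11]. Entropy bounds related to Lemma 4.7 appear in [3], and the Gaussian comparison behind Theorem 2.4(ii) and (iii) follows [1]. The new steps are the exchange in Lemma 4.4, the decoupling in Lemma 4.5, and the use of Lemma 4.6 to express all non-normality of $X$ through one bounded random matrix.

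**3. Applications.**

3.1. *Unknown covariate distribution.* In two-phase sampling, covariates are recorded for many units and responses only for a selected few. Here $\mu$ need not be known.

COROLLARY 3.1. *Fix $c>0$. Let $(X_i,Y_i)$, $1\le i\le N$, be i.i.d., where $N\ge e^{cp}$ and the unknown $\mu$ satisfies* B. *From the $X_i$ alone one can select at most $C(c,k,K,L,\varepsilon)\ln p$ units whose responses yield an estimator with $\mathbb P(|\hat\rho-\rho|>\varepsilon)\to0$ as $p\to\infty$, uniformly in the law of $(X,Y)$.*

Comparing $\hat\rho$ for one index and for $k$ indices checks the single-index model against multi-index alternatives. If $\sigma^2$ is known, or responses can be replicated, the check is omnibus. By Theorem 2.4(iii), $\ln N$ must be at least of order $p/\ln^3p$.

3.2. *Other links.* Since $\mathcal L$ is arbitrary, the results cover generalized linear models and projection pursuit models with bounded Lipschitz links.

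EXAMPLE 3.2. Let $\mu$ be isotropic and log-concave, and consider all monotone links $\Phi:\mathbb R\to[-1,1]$, continuous or not. We may take $|\beta|=1$, and then the density of $\beta^\top X$ is bounded by an absolute constant. Averaging $\Phi$ over a window of length $2/L$ gives a monotone $L$-Lipschitz link and changes the risk by $O(1/L)$. Hence Theorem 2.1 holds for the full monotone single-index model.

If $Y=m(X)=\pm1$, then $\mathbb P\{m(X)\ne\operatorname{sign}\Phi(\beta^\top X)\}\le r(\Phi,\beta)$. Thus halfspaces can be tested with a dimension-free number of queries under every isotropic log-concave law.

**4. Proofs.** Below, $G$ and $H$ are standard normal vectors, and $C$ is an absolute constant which may change from line to line. We use the following results.

(T1) There is an absolute $c_0\ge1$ such that every $K$-sub-Gaussian $X$ can be coupled with $G$ so that $X=c_0K\,\mathbb E(G|X)$ ([23], Theorem 1.1 and Corollary 1.2). If the law of $X$ depends measurably on a parameter, the coupling may be chosen measurably ([16], Theorem 1.3).

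(T2) Suppose $X$ takes finitely many values and is dominated in convex order by $G/2$. Then there is a coupling with $\mathbb E(G|X)=X$ in which each conditional law of $G$ given $X$ has a log-concave density with respect to $\mathcal N(0,I)$ ([13], Proposition 3.3). Such a law is the image of $\mathcal N(0,I)$ under a 1-Lipschitz map [4].

(T3) Under A(i), $\operatorname{Var}f(X)\le C\,\mathbb E|\nabla f(X)|^2$ for all locally Lipschitz $f\in L^2(\mu)$. This is the Kannan–Lovász–Simonovits inequality ([2], Theorem 1.1).

The first four lemmas serve both upper bounds. In them $0<\kappa\le1/10$ and $\mathbb EXX^\top\le I$, so that

$$|r(\Phi,B)-r(\Phi,B')|\le4L|B-B'|. \tag{4.1}$$

For $l\in\{0,1\}$ and $t\in\mathbb R^k$ put $\chi_{l,t}(B)=\mathbb E[Y^l\exp(it^\top B^\top X)]$.

LEMMA 4.1. *There is a finite set $\mathcal T\subset\{|t|\le\Omega\}$, depending only on $k,L,\kappa$, with $1\le\Omega\le(2kL/\kappa)^C$ and $|\mathcal T|\le(2kL/\kappa)^{Ck}$, for which the following holds. If $|B|,|B'|\le2$ and*

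$$|\chi_{l,t}(B)-\chi_{l,t}(B')|\le\kappa/|\mathcal T|\qquad\text{for }l=0,1,\ t\in\mathcal T,$$

*then $|r(\Phi,B)-r(\Phi,B')|\le9\kappa$ for all $\Phi\in\mathcal L$.*

PROOF. Let $g$ be $\Phi$ or $\Phi^2$, and let $b=4/\sqrt\kappa$. Extend $g$ from $[-b,b]^k$ by reflections to a $2L$-Lipschitz function with period $4b$ in each coordinate. Its Fejér mean of order $(2kL/\kappa)^C$ is within $\kappa/2$ of $g$ on the cube. This mean and its coefficients are bounded by one. Let $\mathcal T$ be the corresponding grid of frequencies.

Since $\mathbb P(|B^\top X|>b)\le\kappa/4$, the $L^1$ error of the approximation is at most $\kappa$. Hence $\mathbb EY^lg(B^\top X)$ changes by at most $3\kappa$ when $B$ is replaced by $B'$. Now expand the square in $r$. □

LEMMA 4.2. *Suppose that a measurement at any $g\in\mathbb R^p$ returns a variable in $[-1,1]$ with mean $\varphi(g)$, and put $u=\mathbb E\varphi(G)G$. Let $(x,U)$ be a random pair with $U$ standard normal, and let $0<\lambda<1$. Given $x$, repeat the following independently $\lceil\lambda^{-6}\rceil$ times: draw $U$ from its conditional law, draw $H$ and a random sign $\omega$, measure at $\omega\lambda U+(1-\lambda^2)^{1/2}H$, and multiply the result by $\omega/\lambda$. Then every measurement point is standard normal, and the average estimates $u^\top\mathbb E(U|x)$ with $L^2$ error at most $2\lambda^2$.*

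PROOF. Let $\varphi=\sum\varphi_j$ be the Hermite expansion, so that $\varphi_1(g)=u^\top g$. Given $(x,U)$, one term has mean $\sum_{j\text{ odd}}\lambda^{j-1}\varphi_j(U)$. This is within $\lambda^2$ of $u^\top U$ in $L^2$, and conditioning on $x$ does not increase the error. Given $x$, the variance of the average is at most $\lambda^4$. □

Next suppose that $V$ has at most $h$ columns and $\mathbb E|V^\top X|^2\le h^2$. The functions $\Phi(\Lambda^\top V^\top x)$, with $\Phi\in\mathcal L$ and $|\Lambda|\le1$, are covered by

$$\exp\{(ChL/\kappa)^{Ck}\} \tag{4.2}$$

brackets of $L^1(\mu)$-length $\kappa/16$. Indeed, take a net of mesh $\kappa/(CLh)$ for $\Lambda$, and a uniform net of mesh $\kappa/C$ for the links on the ball of radius $Ch/\kappa$.

Call $V$ *adequate* if $r(\Phi,V\Lambda)\le\rho+20L\kappa$ for some $\Phi\in\mathcal L$ and some $\Lambda$ with $|\Lambda|\le1$ and $|V\Lambda|\le1+3\kappa$.

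LEMMA 4.3. *Let $V$ be a random matrix with at most $h$ columns and $|V|\le h$. Let $(X_i,Y_i,G_i)$, $i\le J=\lceil(ChL/\kappa)^{Ck}\rceil$, be i.i.d. and independent of $V$. Suppose $u_i$ and $v_i$ estimate $V^\top X_i$ and $V^\top G_i$ with $L^2$ errors at most $\kappa/(CL)$. Put*

$$\hat r=\inf\Big\{\frac1J\sum_i[Y_i-\Phi(\Lambda^\top u_i)]^2:\ \Phi\in\mathcal L,\ |\Lambda|\le1,\ \frac1J\sum_i|\Lambda^\top v_i|^2\le(1+4\kappa)^2\Big\}.$$

*With probability at least $0.9$, we have $\hat r\ge\rho-21L\kappa$ and, if $V$ is adequate, also $\hat r\le\rho+21L\kappa$.*

PROOF. Condition on $V$. With exact covariates, (4.2) and Hoeffding's inequality put the empirical risk uniformly within $\kappa/2$ of $r(\Phi,V\Lambda)$. The empirical second moment matrix of the $V^\top G_i$ estimates $V^\top V$ with mean square error at most $3h^4/J$. Markov's inequality controls the average errors in $u_i$ and $v_i$.

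For large $C$ it follows that, with probability $0.9$ and uniformly in $(\Phi,\Lambda)$, the criterion is within $\kappa$ of $r(\Phi,V\Lambda)$, and the square root of the constrained average is within $\kappa$ of $|V\Lambda|$. A feasible $\Lambda$ then has $|V\Lambda|\le1+5\kappa$, so (4.1) gives the lower bound. The $\Lambda$ in the definition of adequacy is feasible, which gives the upper bound. □

We come to the exchange argument. For $0<\delta\le\kappa/(12k)$ set

$$q=\lceil\delta^{-2}\rceil,\qquad\tau=\frac{\delta}{k\sqrt q},\qquad T=\lceil\kappa^{-2}\rceil,\qquad M=(1+1/\tau)^T+2 .$$

LEMMA 4.4. *Partition $\{|B|\le2\}$ into $N$ cells on each of which $|B|^2$ varies by at most $\delta$. There is a set $\mathcal E$ of at most $2kqN$ vectors of norm at most one, depending only on $\delta$ and the partition, with the following property.*

*Let $|B|\le1$ and $S_0=0$. Given $S_j$, let $\mathcal H_j$ be any symmetric compact convex set containing $\mathcal E$ and the columns of $S_j$. Let the columns of $S_{j+1}-S_j$ be the projections of those of $B-S_j$ onto $\tau^{-1}\mathcal H_j$. Then, for some $j<T$, the matrices $S=S_j$ and $D=B-S_{j+1}$ satisfy:*

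(a) *$|S|\le2$, $|D|\le1$ and $|B-S-D|\le\kappa$.*

(b) *$|d^\top v|\le\tau$ for every column $d$ of $D$ and every $v\in\mathcal H_j$.*

(c) *For every matrix $\Gamma\ge0$ with $\operatorname{tr}\Gamma\le b$, where $b>0$, the cell of $D$ contains an $F$ with columns in $2\mathcal E$ such that $|\Gamma^{1/2}F|\le5\sqrt b\,\delta$ and $|S+F|\le1+2\kappa$.*

PROOF. In each cell choose $F_1,F_2,\dots$ successively, repetitions allowed, subject to $|P_{i-1}F_i|\le\delta$. Here $P_0=0$, and $P_i$ projects onto the span of the columns of $F_1,\dots,F_i$. Stop after $q$ terms, or earlier if no choice is possible. Let $\mathcal E$ contain, for every cell, the halved columns of the $F_i$ and an orthonormal basis for the range of the last $P_i$.

Let $u$ be the projection of a column $d_0$ of $B-S_j$, and put $d=d_0-u$. Then $d^\top(v/\tau-u)\le0$ for all $v\in\mathcal H_j$. Taking $v=0$ gives $|d|^2+|u|^2\le|d_0|^2$. Hence $|B-S_j|\le1$ for all $j$, and $\sum_j|S_{j+1}-S_j|^2\le1$. So $|S_{j+1}-S_j|\le\kappa$ for some $j<T$, which proves (a). Also $d^\top v\le\tau d^\top u\le\tau$, which proves (b).

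Let $P$ be the last projection belonging to the cell of $D$. By (b), $|PD|^2\le k^2q\tau^2=\delta^2$. Thus $D$ was a possible further choice, and the sequence in this cell must have $q$ terms. The matrices $\bar F_i=(I-P_{i-1})F_i$ have mutually orthogonal column spaces, so $\sum\bar F_i\bar F_i^\top\le4I$.

Put $\Gamma'=\Gamma/b+SS^\top/4$, which has trace at most 2. Then $\sum_i|\Gamma'^{1/2}\bar F_i|^2\le8$. Consequently some $F=F_i$ satisfies $|\Gamma'^{1/2}F|\le\sqrt8\,\delta+\sqrt2\,\delta\le5\delta$. This gives the first bound in (c), as well as $|S^\top F|\le10\delta$. By (b), $|\operatorname{tr}S^\top D|\le k\tau\le\delta$. Therefore

$$|S+F|^2\le|S+D|^2+23k\delta\le(1+\kappa)^2+2\kappa\le(1+2\kappa)^2.\qquad\square$$

We now assume A. Let $Z=X+sH$, with $s\ge1$ and $H$ independent of $(X,Y)$. For a real weight $W=W(X,Y)$ with $|W|\le1$, put

$$\xi_W=\xi_W(Z)=s^{-1}\operatorname{Cov}(W,X|Z).$$

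LEMMA 4.5. (a) *The maximal correlation of $X$ and $Z$ is at most $C/s$. Given $Z$, the vector $X-\mathbb E(X|Z)$ is $s$-sub-Gaussian. In particular, $|\xi_W|\le1$.*

(b) *For all $\eta>0$ and $\Omega\ge1$ there are $s$ and $\delta_0>0$, depending only on $\eta$ and $\Omega$, such that $|\theta|\le2\Omega$ and $\|\theta^\top\xi_W\|_2\le\delta_0$ imply*

$$|\mathbb E[(W-\mathbb EW)e^{i\theta^\top X}]|\le\eta .$$

PROOF. (a) Under A(i), let $f(x)=\mathbb Eg(x+sH)$. Bessel's inequality gives $|\nabla f(x)|^2\le s^{-2}\mathbb Eg(x+sH)^2$. By (T3), $\operatorname{Var}f(X)\le Cs^{-2}\mathbb Eg(Z)^2$, which bounds the maximal correlation. The conditional law of $X$ has a log-concave density with respect to a normal law with covariance $s^2I$. It is therefore $s$-sub-Gaussian after centering.

Under A(ii), the maximal correlation is the largest of the coordinatewise ones [24]. The square of each is at most the $\chi^2$-divergence of the joint law from the product law. By convexity this is at most $e^{4/s^2}-1$. The conditional law of $X$ is again a product law on $[-1,1]^p$, so Hoeffding's lemma applies.

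(b) If $|\theta|\le\eta$, use $|e^{i\theta^\top X}-1|\le|\theta^\top X|$. Otherwise put $v=\theta/|\theta|$ and $Z_0=Z-vv^\top Z$. Let $g(z)=\mathbb E(W|Z=z)-\mathbb EW$, so that $\nabla g=\xi_W/s$, and let $a=\mathbb E|g(Z)-g(Z_0)|$. Since $\theta^\top H$ is independent of $(X,Y,Z_0)$,

$$\mathbb E[g(Z)e^{i\theta^\top Z}]=e^{-s^2|\theta|^2/2}\,\mathbb E[(W-\mathbb EW)e^{i\theta^\top X}],$$

$$\mathbb E[g(Z_0)e^{i\theta^\top Z}]=e^{-s^2|\theta|^2/2}\,\mathbb E[g(Z_0)e^{i\theta^\top X}].$$

By (a), $|\mathbb Eg(Z)e^{i\theta^\top X}|\le C/s$. Hence the quantity to be bounded is at most $C/s+(1+e^{2s^2\Omega^2})a$. Fix $s$ so that $C/s\le\eta/2$.

Given $(X,Z_0)$ with $|v^\top X|\le b$, the density of $v^\top Z$ on $[-b,b]$ is at least some $c(b,s)>0$. Integrating $\nabla g$ along $v$, we obtain

$$a\le\frac{4(2+s^2)}{b^2}+\mathbb E\Big[1_{\{|v^\top X|\le b\}}\int_{-b}^b|v^\top\nabla g(Z_0+yv)|\,dy\Big]\le\frac{4(2+s^2)}{b^2}+\frac{\delta_0}{\eta\,c(b,s)}.$$

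Choose first $b$ large and then $\delta_0$ small. □

PROOF OF THEOREM 2.1. Here "bounded" means bounded in terms of $k,L,\varepsilon$. Put $\kappa=\varepsilon/(100L)$ and $\eta=\kappa/(5|\mathcal T|)$, and take $s,\delta_0$ from Lemma 4.5. Choose $\delta\le\kappa/(12k)$ with $(2\Omega+1)\delta\le\eta$ and $10\Omega(k|\mathcal T|)^{1/2}\delta\le\delta_0$. Partition $\{|B|\le2\}$ into a bounded number of cells on which $|B|^2$ and all $\chi_{0,t}(B)$, $t\in\mathcal T$, vary by at most $\delta$. The resulting set $\mathcal E$ does not depend on the response law.

*Step 1: the matrix $V$.* Let $V_0$ have the members of $\mathcal E$ as columns. Suppose $V_j$ has been defined, with a bounded number of columns of norm at most one. Write $[V_j]$ for their absolutely convex hull. Fix a grid of coefficient matrices $\Lambda$, depending only on the number of columns and on $k,M,\delta$, such that every $p\times k$ matrix with columns in $M[V_j]$ is within $\delta$ of some $S'=V_j\Lambda$. To each $S'$ attach the $4|\mathcal T|$ weights

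$$W=Y^l\cos(t^\top S'^\top X),\qquad W=Y^l\sin(t^\top S'^\top X),\qquad l=0,1,\ t\in\mathcal T .$$

Draw $n_j$ fresh copies of $Z$. Form $V_{j+1}$ by appending to $V_j$ the values of all the $\xi_W$ at these copies.

Given $V_j$, the empirical second moment matrix of each $\xi_W$ estimates $\Gamma_W=\mathbb E(\xi_W\xi_W^\top|V_j)$ with mean square error at most $1/n_j$. We may therefore choose bounded $n_j$ so that, with probability $0.9$, all these errors for all $j<T$ are at most $\delta^2$. Put $V=\sqrt k\,MV_T$.

*Step 2: on this event $V$ is adequate.* Take $\Phi\in\mathcal L$ and $|B|\le1$ with $r(\Phi,B)\le\rho+\kappa$. Apply Lemma 4.4 with $\mathcal H_j$ the absolutely convex hull of the columns of $V_{j+1}$ and $S_j$. By induction, the columns of $S_j$ lie in $(1+1/\tau)^j[V_j]$. For the index $j$ given by the lemma, choose $S'$ within $\delta$ of $S$.

By (b), each weight $W$ attached to $S'$ and each column $d$ of $D$ satisfy $d^\top\Gamma_Wd\le\tau^2+\delta^2\le2\delta^2$. Apply (c) to the sum of these $\Gamma_W$, with $b=4|\mathcal T|$, to get $F$. For $D'\in\{D,F\}$, Lemma 4.5(b) now applies to $\theta=D't$ and yields

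$$|\chi_{l,t}(S+D')-\chi_{l,t}(S')\chi_{0,t}(D')|\le\Omega\delta+2\eta .$$

As $D$ and $F$ lie in the same cell, $|\chi_{l,t}(S+D)-\chi_{l,t}(S+F)|\le5\eta$. Lemma 4.1 and (4.1) give

$$r(\Phi,S+F)\le\rho+14L\kappa,\qquad|S+F|\le1+2\kappa. \tag{4.3}$$

The columns of $S+F$ lie in $M[V_T]$, so $S+F=V\Lambda$ with $|\Lambda|\le1$.

*Step 3: measuring $V^\top x$.* Let $x$ have law $\mu$ or $\mathcal N(0,I)$ and be independent of the copies of $Z$ which define $V_j$. We claim that $V_j^\top x$ can be estimated with any prescribed $L^2$ error $\vartheta$ from a $\mu$-design whose size depends only on $k,L,\varepsilon,\vartheta$. For $j=0$ no run is needed. Assume the claim for $j$, and consider a new column $\xi=\xi_W(z)$ of $V_{j+1}$.

If $x$ is normal, put $U=x$. If $x$ has law $\mu$, draw $z'=x+s'H$ and put $x'=x-\mathbb E(x|z')$. By Lemma 4.5(a) and independence, $\|\xi^\top(x-x')\|_2\le C/s'$. By (T1), $x'=c_0s'\,\mathbb E(U|x')$ for a standard normal $U$. Taking $s'$ large, it suffices to estimate $\xi^\top\mathbb E(U|x')$.

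By (T1) again, we may extend $(X,Z)$ by a standard normal $G$, independent of $Z$, such that $X-\mathbb E(X|Z)=c_0s\,\mathbb E(G|X,Z)$. Draw $Y$ from the response law at $X$. Then

$$\xi=c_0\,\mathbb E\varphi(G)G,\qquad\varphi(g)=\mathbb E(W|G=g,Z=z).$$

To measure $\varphi(g)$, draw $X$ given $(G,Z)=(g,z)$, make a run at $X$ and compute $W$. Lemma 4.2, applied conditionally on the copies of $Z$, then gives the required estimate.

In that lemma $g$ is standard normal and independent of these copies. Averaged over $g$ and $z$, the point $X$ therefore has law $\mu$ and is independent of the copies defining $V_j$. So the unknown quantity $S'^\top X=\Lambda^\top V_j^\top X$ inside $W$ can be estimated by the induction hypothesis. An $L^2$ error $\vartheta'$ there adds at most $\Omega\vartheta'/\lambda$ to the error in Lemma 4.2. Choosing $s'$, $\lambda$ and $\vartheta'$ in this order proves the claim. None of the sampling rules involves a response.

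*Step 4.* By Lemma 4.3, a $\mu$-design of bounded size gives $|\hat r-\rho|\le\varepsilon/4$ with probability at least $0.8$. Let $\hat\rho$ be the median of $\lceil C\ln(1/\alpha)\rceil$ independent replications. Estimate $\sigma^2$ by averaging $(Y-Y')^2/2$ over duplicate runs at $\lceil C\varepsilon^{-2}\ln(1/\alpha)\rceil$ independent points from $\mu$. Put $\hat\Delta=\hat\rho-\hat\sigma^2$. Hoeffding's inequality gives (2.1). □

Under B, the correlation bound of Lemma 4.5 may fail. The next two lemmas take its place.

LEMMA 4.6. *Let $X$ be as in* (T2). *Then $X$ can be coupled with $G$ and a random symmetric matrix $0\le R\le I$ so that $\mathbb E(G|X)=X$ and, for all $\theta\in\mathbb R^p$,*

$$e^{i\theta^\top X}=\mathbb E\big[e^{-\theta^\top R\theta/2}\,e^{i\theta^\top G+|\theta|^2/2}\,\big|\,X\big]. \tag{4.4}$$

PROOF. By (T2) we may write $G=\Psi_X(\mathsf B_1)$, where each $\Psi_x$ is 1-Lipschitz and $\mathsf B$ is a Brownian motion independent of $X$. Let $G_u$ be the conditional expectation of $G$ given $X$ and the path up to time $u$. Itô's formula gives

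$$G_u=X+\int_0^uA_v\,d\mathsf B_v .$$

Here $A_v$ is the Jacobian of a Gaussian smoothing of $\Psi_X$, so $\|A_v\|_{\rm op}\le1$. Put $Q_u=\int_0^uA_vA_v^\top dv$. Then $\exp(i\theta^\top G_u+\theta^\top Q_u\theta/2)$ is a bounded martingale. Take $R=I-Q_1$. □

LEMMA 4.7. *Put $d_R(B,B')=\|B^\top RB-B'^\top RB'\|_2$. The set $\{|B|\le2\}$ can be partitioned into $N$ cells of $d_R$-diameter at most $\delta$, on each of which $|B|^2$ varies by at most $\delta$, with $\ln N\le Ck^4\delta^{-2}\ln p$.*

PROOF. Write $R=\sum_j\phi_jA_j$, where the $\phi_j$ are orthonormal random variables and the $A_j$ are fixed symmetric matrices. Then $\sum A_j^2=\mathbb ER^2\le I$. Let $B_a$ denote the columns of $B$, and let $g_{abj}$ be independent standard normal variables. The Gaussian process $\sum_{a,b,j}g_{abj}B_a^\top A_jB_b$ has canonical metric $d_R$.

By [22], Theorem 4.1.1, $\mathbb E\|\sum_jg_{abj}A_j\|_{\rm op}\le(2\ln2p)^{1/2}$. Hence the expected supremum of the process is at most $4k^2(2\ln2p)^{1/2}$. By Sudakov's inequality ([15], Theorem 3.18), the logarithm of the $\delta/2$-covering number is at most $C\delta^{-2}$ times the square of this expectation. Finally, subdivide according to $|B|^2$. □

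PROOF OF THEOREM 2.2. Let $\bar X$ be the conditional expectation of $X$ on a finite partition so fine that $\mathbb E|X-\bar X|\le\varepsilon/(16L)$. Replacing $X$ by $\bar X$ changes $\rho$ by at most $\varepsilon/4$. A run at a value of $\bar X$ is carried out at a point drawn from $\mu$ given that value.

By (T1), $\bar X/(2c_0K)$ satisfies the assumption of (T2). We rename this vector $X$ and rescale the links, so that $L$ is replaced by $2c_0KL$. Take $(X,G,R)$ from Lemma 4.6, and draw $Y$ from the response law at $X$. Put $\kappa=\varepsilon/(100L)$ and

$$\delta=\frac{\kappa}{100k|\mathcal T|^{3/2}\Omega^2e^{4\Omega^2}},\qquad\delta_1=5(6|\mathcal T|)^{1/2}\delta .$$

Use the partition of Lemma 4.7, and fix a representative $B_0$ in each cell. Call a number *moderate* if it is at most $\exp\{(2kL/\varepsilon)^C\}$. Thus $q$, $M$ and $\ln N/\ln p$ are moderate.

*Step 1: weights and gradients.* To each $B_0$ attach the $2|\mathcal T|$ weights

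$$W=Y^l\exp(-t^\top B_0^\top RB_0t/2),\qquad l=0,1,\ t\in\mathcal T .$$

Put $f_W(g)=\mathbb E(W|G=g)$ and

$$\zeta_W(z)=\mathbb E\big[f_W\big((z+H)/\sqrt2\big)H\big],\qquad\psi_W(\theta)=\mathbb E\big[We^{i\theta^\top G+|\theta|^2/2}\big].$$

Note that $|\zeta_W|\le1$. From now on $Z$ is standard normal. If $G=(Z+H)/\sqrt2$ with $H$ independent of $Z$, a direct calculation gives

$$(iG+\theta)e^{i\theta^\top G+|\theta|^2/2}=i\sqrt2\,\mathbb E\big[He^{i\sqrt2\theta^\top Z+|\theta|^2}\,\big|\,G\big].$$

Hence $\nabla\psi_W(\theta)=i\sqrt2\,\mathbb E[\zeta_W(Z)e^{i\sqrt2\theta^\top Z+|\theta|^2}]$, and

$$|v^\top\nabla\psi_W(\theta)|\le\sqrt2\,e^{|\theta|^2}\|v^\top\zeta_W(Z)\|_2. \tag{4.5}$$

*Step 2: the exchange.* A *seed* is one of the functions $\zeta_W$, or a constant function with value in $\mathcal E$. A *word* of length $j$ is a vector

$$\mathbb E[w\,R_1\cdots R_j\,\zeta(Z)].$$

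Here $\zeta$ is a seed, the $R_i$ are independent copies of $R$ which are independent of $Z$, and $w$ is a real function of $(R_1,\dots,R_j,Z)$ with $\mathbb Ew^2\le1$. Words have norm at most one. Let $\mathcal K_j$ be the convex hull of the words of length at most $j$. It is the convex hull of finitely many centered ellipsoids, hence compact and symmetric.

Take $\Phi\in\mathcal L$ and $|B|\le1$ with $r(\Phi,B)\le\rho+\kappa$. In Lemma 4.4, let $\mathcal H_j$ be the absolutely convex hull of $\mathcal K_0$, the columns $u$ of $S_j$, and all vectors $\mathbb E[wR]u$ with $\mathbb Ew^2\le1$. Since $\mathbb E[wR]$ maps $\mathcal K_j$ into $\mathcal K_{j+1}$, the columns of $S_j$ lie in $(1+1/\tau)^j\mathcal K_j$. Maximizing over $w$ in part (b) gives

$$\|S^\top RD\|_2\le\delta,\qquad\|D^\top\zeta(Z)\|_2\le\delta\quad\text{for all seeds }\zeta .$$

Let $B_0$ represent the cell of $S+D$. Apply part (c) with $b=6|\mathcal T|$ to

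$$\Gamma=\mathbb E[RSS^\top R]+\sum_W\mathbb E[\zeta_W(Z)\zeta_W(Z)^\top],$$

where the sum runs over the weights of $B_0$. We obtain $F$ with $\|S^\top RF\|_2\le\delta_1$ and $\|F^\top\zeta_W(Z)\|_2\le\delta_1$ for these weights. Since $d_R(D,F)\le\delta$, it follows that $d_R(S+D,S+F)\le3\delta+2\delta_1\le3\delta_1$.

Thus both $B'=S+D$ and $B'=S+F$ satisfy $d_R(B',B_0)\le4\delta_1$. For the weight $W$ belonging to $(B_0,l,t)$, identity (4.4) gives

$$|\chi_{l,t}(B')-\psi_W(B't)|\le2\Omega^2e^{2\Omega^2}\delta_1,$$

and (4.5) gives

$$|\psi_W((S+D)t)-\psi_W((S+F)t)|\le3\Omega e^{4\Omega^2}\delta_1 .$$

Hence $|\chi_{l,t}(S+D)-\chi_{l,t}(S+F)|\le7\Omega^2e^{4\Omega^2}\delta_1\le\kappa/|\mathcal T|$. So (4.3) holds again, and the columns of $S+F$ lie in $M\mathcal K_T$.

*Step 3: sampling the words.* Put $n_0=\lceil40kM^2/\kappa^2\rceil$ and $h=kn_0$. A *guess* $\gamma$ is a list of $h$ pairs $(j_a,\zeta_a)$, where $j_a\le T$ and $\zeta_a$ is a seed. Seeds are specified by their labels, so the set of guesses does not depend on the response law. The logarithm of its size is at most a moderate multiple of $\ln p$.

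Draw independent copies $R_{a,1},\dots,R_{a,T},Z_a$ for $a\le h$. Let $V_\gamma$ have the columns $R_{a,1}\cdots R_{a,j_a}\zeta_a(Z_a)$.

By Maurey's argument of sampling from a convex combination, each column of $S+F$ is within $M/\sqrt{n_0}$ of $M$ times an average of $n_0$ words. These $h$ words determine a nonrandom guess $\gamma^*$ and functions $w_a$. Let row $a$ of $\Lambda$ have the single nonzero entry $Mw_a/n_0$, in the corresponding column, with $w_a$ evaluated at the $a$th set of copies. By independence,

$$\mathbb E|\Lambda|^2\le kM^2/n_0,\qquad\mathbb E|V_{\gamma^*}\Lambda-S-F|^2\le2kM^2/n_0 .$$

With probability at least $0.9$ we therefore have $|\Lambda|\le1$ and $|V_{\gamma^*}\Lambda-S-F|\le\kappa$. By (4.1) and (4.3), $V_{\gamma^*}$ is then adequate.

*Step 4: one design for all guesses.* Let $x$ be a fresh copy of $X$ or of $G$. The coordinates of $V_\gamma^\top x$ have the form $\zeta(Z_a)^\top Ax$, where $A=R_{a,j}\cdots R_{a,1}$ is a known contraction. For constant seeds they are known.

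For the other seeds, draw $G$ given $X=x$, or put $G=x$ in the normal case, and set $U=AG+(I-AA^\top)^{1/2}H$. Given the copies of Step 3, $U$ is standard normal and $\mathbb E(U|x)=Ax$. Apply Lemma 4.2 to $\varphi(g)=f_W((Z_a+g)/\sqrt2)$. A measurement consists in drawing $(X,R)$ given $G=(Z_a+g)/\sqrt2$ and making a run at $X$.

Each such $X$ has the required marginal law, and the pair $(Y,R)$ provides all weights $W$ at once. Doing this for all $a\le h$ and $j\le T$ therefore serves every guess. It suffices to take $\lambda^2=\kappa/(CL\sqrt h)$. Hence a design of moderate size yields the statistics $\hat r_\gamma$ of Lemma 4.3 for all $\gamma$ simultaneously.

For each $\gamma$ we have $\hat r_\gamma\ge\rho-\varepsilon/4$ with probability at least $0.9$. Also $\hat r_{\gamma^*}\le\rho+\varepsilon/4$ with probability at least $0.8$. Replicate the experiment $\lceil C\ln(N^*/\alpha)\rceil$ times, where $N^*$ is the number of guesses. Let $\hat\rho$ be the minimum over $\gamma$ of the median of the $\hat r_\gamma$. By Hoeffding's inequality and a union bound, $|\hat\rho-\rho|\le\varepsilon/4$ with probability at least $1-\alpha/2$. Estimate $\sigma^2$ for the original covariate as in the proof of Theorem 2.1. □

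The remaining proofs need a fact about empirical measures.

LEMMA 4.8. *Let $X_1,\dots,X_N$ be i.i.d. and $K$-sub-Gaussian, where $N=\lceil\exp(cp^{\nu/2})\rceil$, $0<c\le1$ and $1\le\nu\le2$. As $p\to\infty$, the errors of the sample mean and sample covariance tend to zero in norm, in probability. With probability tending to one, $N^{-1}\sum_i\exp|v^\top X_i/K'|^\nu\le2$ for all unit $v$, where $K'=K'(K,c)$.*

PROOF. The first assertion follows from $\mathbb E|X|^4\le CK^4p^2=o(N)$. With probability tending to one, $\max|X_i|\le CK\sqrt p$. For large $K_1=K_1(K,c)$, the variables

$$\exp(|v^\top X_i/K_1|^\nu)\,1_{\{|X_i|\le CK\sqrt p\}}$$

have mean at most $3/2$ and are bounded by $N^{1/4}$. Their average exceeds 2 with probability at most $\exp(-\sqrt N/2)$. Take a union bound over a $1/2$-net of the sphere with $5^p$ points. The triangle inequality for the empirical Orlicz norm gives the result with $K'=2K_1$. □

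PROOF OF COROLLARY 3.1. We may assume $c\le1$ and $N=\lceil e^{cp}\rceil$. By Lemma 4.8, with probability tending to one the centered empirical law of the $X_i$ satisfies B, with a constant depending only on $K$ and $c$. Apply Theorem 2.2 to this law, with accuracy $\varepsilon/2$ and $\alpha=1/(2p)$. A run reveals the response of a randomly chosen unit with the required covariate value.

This estimates the minimal empirical risk over all $N$ units. Centering changes that risk by $o_{\mathbb P}(1)$. With $V=I$, the logarithm of (4.2) is polynomial in $p$. Hence, by Hoeffding's inequality, the minimal empirical risk is $\rho+o_{\mathbb P}(1)$. □

PROOF OF THEOREM 2.4. In all examples $Y=m(X)$, and $m=0$ outside the support of $\mu$.

(i) Let $d=\lfloor\log_2p\rfloor$ and $N=C_1d$, where the integer $C_1=C_1(L)$ is chosen below. For small $c>0$ and $n_1=\lfloor cd\rfloor$ we have $\sum_{j<n_1}\binom Nj<2^d$. The greedy Gilbert–Varshamov construction then gives $z_1,\dots,z_N\in\mathbb F_2^d$ of which any $n_1$ are linearly independent. For $a\in\mathbb F_2^d$ put $h_a(j)=(-1)^{a\cdot z_j}$.

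Give the coordinates labels $a_i\in\mathbb F_2^d$, using every label at least once. Let $J$ be uniform on $\{1,\dots,N\}$, and let $\omega,e_1,\dots,e_p$ be random signs, all independent. Define $X$ by its coordinates

$$x_i=\sqrt2\,e_i\,1_{\{\omega h_{a_i}(J)=1\}} .$$

Then $X$ is isotropic and $\sqrt2$-sub-Gaussian, and it determines $(J,\omega)$. For $y\in\{-1,1\}^N$ put $m_y(X)=\omega y_J$.

If $y=h_{a_i}$, then $m_y=\min(\sqrt2|x_i|-1,1)$, so $\Delta=0$. For uniform $a$, any $n_1$ coordinates of $h_a$ are independent signs. Thus $n_1$ sequential runs cannot distinguish a random $h_a$ from a uniform $y$. It remains to show that a uniform $y$ gives $\Delta\ge1/2$ with probability tending to one.

For $f(x)=\Phi(\beta^\top x)$ put $u_f(j)=\mathbb E[\omega f(X)|J=j]$. We claim that these functions have a $1/8$-net in $L^1(J)$ with at most $p^{C(L)}$ members. Fix a small $\delta$. At most $\delta^{-2}$ coordinates of $\beta$ exceed $\delta$ in modulus. Record their positions, and their values to accuracy $\delta^3$.

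Given $(J,\omega)$, the other coordinates contribute a sum of independent signed terms, with variance

$$v(J,\omega)=2\sum_{|\beta_i|\le\delta}\beta_i^2\,1_{\{\omega h_{a_i}(J)=1\}} .$$

By the $L^1$ Berry–Esseen theorem, this sum is within Wasserstein distance $C\delta$ of $\mathcal N(0,v)$. The function $v/2$ is a convex combination of zero and $p$ indicators. By sampling, it is within $\delta^2$ in $L^1$ of an average of $\lceil\delta^{-4}\rceil$ of them. Substituting this average changes $\sqrt v$ by at most $C\delta$ in $L^1$. Finally, replace $\Phi$ by a member of a uniform $\delta$-net on $[-1/\delta,1/\delta]$. These operations change $u_f$ by at most $CL\delta$ and leave $p^{C(L,\delta)}$ possibilities. This proves the claim.

By Hoeffding's inequality, $\sup_fN^{-1}\sum_jy_ju_f(j)\le1/4$, except with probability $p^{C(L)}e^{-N/128}$. This tends to zero for large $C_1$. Since $\mathbb E(m_y-f)^2\ge1-2N^{-1}\sum_jy_ju_f(j)$, part (i) follows.

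(ii) and (iii). Draw $X_1,\dots,X_N$ independently and uniformly from $\{-1,1\}^p$. With probability tending to one,

$$|X_i^\top X_j|/p\le\eta:=C\{\ln(Np)/p\}^{1/2}\qquad\text{for all }i\ne j .$$

For (ii), take $N=\lceil\exp(p^{\nu/2})\rceil$, and let $\mu$ be the empirical law of a realization for which this bound and the conclusions of Lemma 4.8 hold. Isotropy will be arranged at the end.

Let $\Phi_0$ be truncation to $[-1,1]$. Under the null prior, $m(x)=\Phi_0(\sqrt2\beta^\top x)$ with $\beta\sim\mathcal N(0,I/(2p))$. Then $\Delta=0$ with probability tending to one. Under the alternative prior, $m(x)=\Phi_0(g_x)$, with independent standard normal $g_x$ at the support points. There are at least $e^{\sqrt p}$ such points. So (4.2) and Hoeffding's inequality give $\sup_f|\int mf\,d\mu|\to0$ in probability, where $f$ ranges over the model, for any fixed Lipschitz constant. Since $\mathbb E\Phi_0(g_x)^2>1/2$, we have $\Delta\ge1/4$ with probability tending to one.

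Give the test the untruncated values at its $n$ points, which we may take to be distinct. Suppose $n\eta\le1/2$. Under the null prior, given the vector $g$ of earlier values, the next value has law

$$\mathcal N(b^\top\Sigma^{-1}g,\ 1-b^\top\Sigma^{-1}b),$$

where $\|\Sigma-I\|_{\rm op}\le1/2$ and $|b|^2\le n\eta^2$. Under the alternative prior it is standard normal, and $\mathbb E|g|^2\le n$. By the chain rule, the Kullback–Leibler divergence of the alternative from the null is at most $Cn^3\eta^2$.

If $1\le n\le c\eta^{-2/3}$ with $c$ small, then indeed $n\eta\le1/2$, and Pinsker's inequality excludes error probabilities $1/3$. This gives both bounds.

In (ii), make $\mu$ isotropic by an affine map whose shift is $o(1)$ and whose linear part is $I+o(1)$. The tail bound survives with a larger constant. The null functions remain in the model, because the shift is absorbed by the link and $|\beta|\to2^{-1/2}$. The alternatives remain distant, because the argument above holds for the Lipschitz constant $2L$. □
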